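\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Nonpositively curved ends and van Kampen's theorem]
{Nonpositively curved ends and\\ van Kampen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification.} Primary 53C20.
\emph{Keywords:} aspherical manifold, nonpositive curvature, end, convex function.}

\begin{abstract}
We give a short proof of the theorem of Belegradek and Nguyen Phan on
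boundaries of manifolds with nonpositively curved interior.
Its topological part uses only van Kampen's theorem, Poincar\'e duality,
and basic homotopy theory.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``$K\le 0$'' refers to the sectional curvature of a smooth
Riemannian metric, and an \emph{open} manifold is a connected noncompact
manifold without boundary. A connected boundary $\partial N$ is
\emph{incompressible} if its inclusion into $N$ is injective on all homotopy
groups, and \emph{$\pi_1$-incompressible} if it is injective on the fundamental
group. By a \emph{higher rank manifold} we mean a closed locally symmetric
manifold of noncompact type and real rank $\ge 2$ whose fundamental group is an
irreducible lattice. Our purpose is to simplify the proof of the following
result of Belegradek and Nguyen Phan~\cite[Theorem 1.1]{BNP}.

\begin{thm}\label{thm: main}
Let $N$ be a connected $n$-manifold whose boundary is compact and connected,
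and whose interior carries a complete metric of $K\le 0$.
Suppose that $\pi_1(\partial N)\cong\pi_1(M)$, where $M$ is a closed connected
$m$-manifold that is infranil or of higher rank.
\begin{itemize}
\item[(1a)] If some neighborhood of $\partial N$ meets $\Int N$ in a set of finite
volume, then $\partial N$ is incompressible.
\item[(1b)] If $n-m=1$ and $\pi_1(M)$ has no proper torsion-free quotients, then
$\partial N$ is incompressible, unless $N$ is the $2$-disk.
\item[(2)] If $n-m\ge 3$, then $\partial N$ is $\pi_1$-incompressible and is the
total space of a spherical fibration over $M$.
\end{itemize}
\end{thm}

As in~\cite[Section 3]{BNP}, the total space in (2) is taken up to homotopy
equivalence. In (1b) a quotient is \emph{proper} if both it and the kernel are
nontrivial. The $2$-disk is not mentioned in~\cite{BNP}, but it has to be
excluded: it satisfies the hypotheses of (1b) with $M=S^1$.

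The proof in~\cite{BNP} starts from the fact that the image of
$\pi_1(\partial N)$ in $\pi_1(N)$ preserves a horoball or acts cocompactly on a
totally geodesic submanifold. From there the two parts are treated separately.
Part (1) is obtained by nesting horospheres and cross-sections of the end, and
(1a) also requires a study of the thin part. Part (2) uses Belegradek's theorem
that certain products $X\times\R$ are open regular neighborhoods~\cite{Bel},
which builds on Guilbault's theorem on putting a boundary on
$X\times\R$~\cite{Gui}. It then uses the
Browder--Casson--Haefliger--Sullivan--Wall embedding theorem and the theory of
block bundles.

We keep the starting point, in the form of Proposition~\ref{prop: groups}, and
replace these two arguments by one elementary alternative,
Theorem~\ref{thm: top}: \emph{either $\partial N$ is incompressible, or $N$ is
compact and the kernel of $\pi_1(\partial N)\to\pi_1(N)$ is free.}
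In (1a) compactness contradicts finiteness of volume, and in (1b) a dimension
count selects the first case. In (2) Poincar\'e duality shows that the kernel is
perfect, and a perfect free group is trivial. The only deep results we use are
the Margulis Normal Subgroup Theorem and geometric superrigidity. Both are also
used in~\cite{BNP}, and only for $M$ of higher rank.
Example~\ref{ex: reducible} indicates why some rigidity is needed there.

The ingredients all have precedents. Trapping a cross-section of the end in a
region of known homotopy type is a step in~\cite[Section 6]{BNP}. The study of
rectangular neighborhoods of infinity in a product goes back to
Stallings~\cite{Sta}. For $X\times\R$ their fundamental groups are described by
graphs of groups in~\cite{Gui, GG}, and the freeness we need can also be read off
from that description. The duality computation is that of Spivak~\cite{Spi};
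see~\cite{Avr} for another use of it in nonpositive curvature. Gradient flows of
convex functions were used to get product structures and infinite volume by
Bishop and O'Neill~\cite{BO}. Our contribution is to notice that these
elementary tools suffice.

Section~\ref{sec: top} contains the topology and Section~\ref{sec: geom} the
geometry. In Section~\ref{sec: red} we show that they also give the main
technical theorem of~\cite{BNP}. Theorem~\ref{thm: main} is proved in
Section~\ref{sec: proof}, independently of Section~\ref{sec: red}.
No result of~\cite{BNP}, \cite{Bel}, or~\cite{Gui} is used in the proofs.

\section{Boundaries of products and vector bundles}\label{sec: top}

Curvature plays no role in this section. Call an open manifold $V$
\emph{standard with base $X$} if it is homeomorphic either to the total space of
a vector bundle over a closed manifold $X$, or to $X\times\R$ for an open
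manifold $X$. In both cases $X$ is homotopy equivalent to $V$ and
$\dim X<\dim V$. Note that $X\times\R$ is standard whether $X$ is open or closed.

\begin{thm}\label{thm: top}
Let $W$ be an aspherical $n$-manifold with compact boundary whose universal
cover $\wt W$ has nonempty connected boundary. Suppose that $V=\Int W$ is
standard with base $X$.
\begin{itemize}
\item[(1)] If $X$ is closed of dimension $n-1$, then $\partial\wt W$ is contractible.
\item[(2)] Otherwise $W$ is compact and $\pi_1(\partial\wt W)$ is free.
\end{itemize}
\end{thm}

\begin{proof}
A tilde denotes the preimage in $\wt W$. Let
$E\cong\partial W\times[0,\infty)$ be the part of a closed collar of
$\partial W$ that lies in $V$, and let $B_t=\partial W\times\{t\}$, so that $B_0$
is the frontier of $E$ in $V$. Take any compact $D\subset V$ containing $B_0$,
and put $U=V-D$.

For large $t$ the connected set $\wt B_t\cong\partial\wt W$ lies in a component
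$Q$ of $\wt U$. Since $Q$ meets $\wt E$ and misses its frontier, $Q\subset\wt E$.
The projection $\wt E\to\wt B_t$ therefore shows that
\[
\text{$\partial\wt W$ is a retract of a component of $\wt U$.}
\]
Moreover, if $\wt U$ is connected, then $U\subset E$, so
$W=D\cup E\cup\partial W$ is compact. A retract of a contractible space is
contractible, and a subgroup of a free group is free. So it is enough to choose
$D$ such that $\wt U$ has contractible components in case (1), and is connected
with free fundamental group in case (2).

If $V$ is a vector bundle of rank $q$ over a closed $X$, let $D$ be a large disk
bundle. The universal cover of $X$ is contractible, so $\wt U\simeq S^{q-1}$.
This gives (1) when $q=1$, and (2) when $q\ge 2$.

If $V=X\times\R$ with $X$ open, let $D=C\times[-a,a]$ with $C$ compact.
Then $U$ is the union of the open sets
\[
U_+=V-\bigl(C\times(-\infty,a]\bigr),\qquad
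U_-=V-\bigl(C\times[-a,\infty)\bigr),
\]
which intersect because $C\neq X$. Sliding along the $\R$-factor deformation
retracts both $U_\pm$ and $V$ onto $X\times\{\pm(a+1)\}$, so $\wt U_+$ and
$\wt U_-$ are contractible. Hence $\wt U$ is homotopy equivalent to the
suspension of the nonempty manifold $\wt U_+\cap\wt U_-$. It is therefore
connected, and its fundamental group is free by van Kampen's theorem, with one
generator for each component of $\wt U_+\cap\wt U_-$ but one.
\end{proof}

We shall apply the theorem to the following manifolds $W$.

\begin{nota}\label{nota}
Let $N$ be an aspherical $n$-manifold with compact connected boundary $B$.
Let $\wt N$ be its universal cover, $Y=\Int\wt N$, and $\wt B$ a component of
$\partial\wt N$. The stabilizer $G$ of $\wt B$ is the image of
$\pi_1(B)\to\pi_1(N)$, and $\pi_1(\wt B)$ is the kernel. Thus $B$ is
$\pi_1$-incompressible exactly when $\wt B$ is simply connected, and
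incompressible exactly when $\wt B$ is contractible.
Given a finite index subgroup $H$ of $G$, put
\[
\wt W=Y\cup\wt B,\qquad W=\wt W/H,\qquad V=\Int W=Y/H.
\]
Then $\wt W$ is a contractible manifold with boundary $\wt B$, and every collar
of $B$ is finitely covered by a collar of $\partial W$. In particular,
$\partial W$ is compact and $V$ is open. The exact sequence of the pair and
Poincar\'e--Lefschetz duality give
\begin{equation}\label{eq: duality}
\wt H_i(\wt B)\cong H_{i+1}(\wt W,\wt B)\cong H^{n-1-i}_c(\wt W).
\end{equation}
\end{nota}

\begin{rmk}\label{rmk: compact}
If $W$ is compact, then the open subset $\wt W$ of $\wt N$ is also closed, being
a locally finite union of translates of a compact set. Hence $\wt W=\wt N$. It
follows that $G=\pi_1(N)$, and that $W=N$ if $H=G$.
\end{rmk}

\section{Convex functions and totally geodesic submanifolds}\label{sec: geom}

In this section $H$ is a discrete torsion-free group of isometries of a Hadamard
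manifold $Y$ such that $V=Y/H$ is noncompact. Consider two conditions:
\begin{itemize}
\item[(C)] $Y$ has an $H$-invariant, convex, Lipschitz, $C^2$ function with no
minimum;
\item[(T)] $H$ acts cocompactly on a complete, connected, totally geodesic
submanifold of $Y$, possibly a point.
\end{itemize}
Busemann functions are convex and $C^2$, with unit gradient~\cite{HI}, so (C)
holds if $H$ preserves one of them.

\begin{prop}\label{prop: standard}
If \textup{(C)} or \textup{(T)} holds, then $V$ is standard, and its injectivity
radius is bounded away from zero along a sequence that leaves every compact set.
In particular, $V$ has infinite volume.
\end{prop}

\begin{proof}
Such a sequence gives infinitely many disjoint embedded balls of a fixed radius,
each of at least the Euclidean volume, whence the last claim. Recall that the
injectivity radius at the image of $x\in Y$ is
$\frac12\inf_{h\neq 1}d(x,hx)$.

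Suppose (T) holds for a submanifold $S$. The normal exponential map identifies
$V$ with a vector bundle over the closed manifold $S/H$. The nearest point
projection $Y\to S$ is equivariant and $1$-Lipschitz, so on all of $V$ the
injectivity radius is at least its minimum over $S/H$
(compare the proof of~\cite[Corollary 4.2]{BNP}).

Suppose (C) holds for a function $f$. The vector field $\nabla f$ is bounded and
$C^1$, and it has no zeros, since a critical point of a convex function is a
minimum. Its flow $\phi_t$ is defined for all $t$ and commutes with $H$.
If $\sigma\colon[0,1]\to Y$ is a geodesic, then
\[
(f\circ\sigma)'(0)\le f(\sigma(1))-f(\sigma(0))\le(f\circ\sigma)'(1),
\]
so the first variation formula gives, for all $x,y\in Y$,
\begin{equation}\label{eq: flow}
\frac{d}{dt}\,d(\phi_tx,y)^2\ge 2\bigl(f(\phi_tx)-f(y)\bigr),
\qquad
\frac{d}{dt}\,d(\phi_tx,\phi_ty)^2\ge 0.
\end{equation}
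The function $u(t)=f(\phi_tx)$ has $u'=|\nabla f|^2>0$ and
$u''=2\nabla^2f(\nabla f,\nabla f)\ge 0$, so it increases to $\infty$.
Also $\inf u=\inf f$: if $f(y)<\inf u$, then by~\eqref{eq: flow} the
nonnegative function $d(\phi_tx,y)^2$ would have derivative bounded below by a
positive constant on all of $\R$, which is absurd.

Hence each orbit crosses a fixed nonempty level set $F$ of $f$ exactly once, and
transversally. So $(x,t)\mapsto\phi_tx$ is an equivariant $C^1$ diffeomorphism
$F\times\R\to Y$, and $V\cong (F/H)\times\R$ is standard. By the second inequality
in~\eqref{eq: flow}, with $y=hx$, the injectivity radius is nondecreasing along
the $\R$-factor.
\end{proof}

A \emph{higher rank lattice} will mean a torsion-free, irreducible, uniform
lattice in a connected semisimple Lie group of real rank $\ge 2$ with trivial
center and no compact factors. We use two facts about such a lattice $\Gamma$.
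\begin{itemize}
\item \emph{The Normal Subgroup Theorem}~\cite[Chapter IV]{Mar}. Every nontrivial
normal subgroup of $\Gamma$ has finite index. So $\Gamma$ has no proper
torsion-free quotients and, being nonabelian, no nonzero homomorphism to $\R$.
\item \emph{Geometric superrigidity} (\cite{MSY}; for this form
see~\cite[Theorem 1.2]{Duc}). If $\Gamma$ acts isometrically on a Hadamard
manifold $Y$ and fixes no point of $Y\cup Y(\infty)$, then the symmetric space
of $\Gamma$ maps equivariantly, by a totally geodesic map, onto a complete
totally geodesic submanifold of $Y$.
\end{itemize}

The next proposition is known, see~\cite[\S 7]{BGS} and~\cite{Bel}, and we
include its short proof.

\begin{prop}\label{prop: groups}
If $H$ is finitely generated and nilpotent, or is isomorphic to a higher rank
lattice, then \textup{(C)} or \textup{(T)} holds.
\end{prop}

\begin{proof}
Assume that (C) fails.

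Let $H$ be nilpotent. For a central element $z\ne 1$ the function $d(x,zx)$ is
smooth, convex, $2$-Lipschitz, and $H$-invariant, so it attains its minimum.
Thus $z$ has an axis. The union of its axes splits as $A\times\R$, and the
centralizer $H$ of $z$ preserves the splitting and acts on $\R$ by
translations~\cite[Theorem II.6.8]{BH}. This gives a homomorphism $H\to\R$ that
is nonzero on $z$, so $z\notin[H,H]$. Every nontrivial normal subgroup of a
nilpotent group meets the center nontrivially, hence $[H,H]=1$. Now $H$ is a free
abelian group of finite rank whose nontrivial elements have axes, and by the Flat
Torus Theorem~\cite[Theorem II.7.1]{BH} it acts cocompactly on a flat.

Let $H$ be a higher rank lattice. If $H$ fixed a point at infinity with Busemann
function $b$, then the constants $b\circ h-b$ would define a homomorphism
$H\to\R$. It would have to be zero, giving (C). So $H$ fixes no point at
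infinity, and since it acts freely on $Y$, superrigidity applies. The action on
the resulting submanifold is cocompact because the lattice is uniform.
\end{proof}

\begin{ex}\label{ex: reducible}
Irreducibility cannot be dropped from Proposition~\ref{prop: groups}, or from
Theorem~\ref{thm: main}(1a). Let $\Sigma$ be the fiber of a closed hyperbolic
$3$-manifold that fibers over the circle. Nguyen Phan showed that the infinite
cyclic cover $\Sigma\times\R$ has a complete, negatively curved metric of finite
volume~\cite[Section 5]{NP}. The product of three copies is the interior of
$M\times D^3$, where $M=\Sigma\times\Sigma\times\Sigma$ is locally symmetric of
rank $3$. The boundary $M\times S^2$ has the fundamental group of $M$ and is not
aspherical.
\end{ex}

\section{Ends with reductive fundamental groups}\label{sec: red}

The following contains Theorems 3.5 and 4.1 and Addendum 5.1 of~\cite{BNP}, from
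which the results of that paper on reductive groups are derived.

\begin{thm}\label{thm: red}
In \textup{Notation~\ref{nota}} take $H=G$. Suppose that $Y$ has a complete
$G$-invariant metric of $K\le 0$ in which $G$ preserves a horoball or
satisfies \textup{(T)}.
\begin{itemize}
\item[(1)] $B$ is incompressible if and only if the cohomological dimension
$\cd G$ is $n-1$. In that case $\wt B$ is homeomorphic to $\R^{n-1}$.
\item[(2)] If the injectivity radius tends to zero as one approaches $B$, then
$B$ is incompressible.
\item[(3)] If $\cd G\le n-3$, then $N$ is compact and $\pi_1(B)\to\pi_1(N)$ is an
isomorphism.
\end{itemize}
\end{thm}

In (2) the injectivity radius may be measured in $V$, or in $\Int N$ if the
metric descends to it.

\begin{proof}
The signed distance to a horosphere is a Busemann function, so an invariant
horoball gives (C). By Proposition~\ref{prop: standard}, $V$ is standard. Its
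base $X$ is an aspherical manifold of dimension $\le n-1$ with fundamental group
$G$, so $\cd G=n-1$ exactly when $X$ is closed of dimension
$n-1$~\cite[Proposition VIII.8.1]{Bro}.

If $\cd G=n-1$, then $B$ is incompressible by Theorem~\ref{thm: top}.
We identify $\wt B$ as in~\cite{BNP}. The closed manifolds $B$ and $X$ are
homotopy equivalent, and $X$ is covered by a horosphere or a totally geodesic
hypersurface. So $\wt B$ is properly homotopy equivalent to $\R^{n-1}$. Any
boundaryless $(n-1)$-manifold with this property is homeomorphic to $\R^{n-1}$,
by~\cite{Sta, Fre, Edw} and the $3$-dimensional Poincar\'e conjecture, proved by
Perelman.

If $\cd G\ne n-1$, then $B$ is not incompressible, as it would then be a closed
aspherical $(n-1)$-manifold with fundamental group $G$. By
Theorem~\ref{thm: top} and Remark~\ref{rmk: compact}, $N=W$ is compact,
$G=\pi_1(N)$, and $\pi_1(\wt B)$ is free. The sequence in
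Proposition~\ref{prop: standard} must approach $B$, which proves (2).
If $\cd G\le n-3$, then~\eqref{eq: duality} gives
$H_1(\wt B)\cong H^{n-2}_c(\wt W)\cong H^{n-2}(G;\Z G)=0$. So the free group
$\pi_1(\wt B)$ is trivial, which proves (3).
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

\begin{proof}
By the Cartan--Hadamard theorem $N$ is aspherical, so $\pi_1(N)$ is torsion-free
and Notation~\ref{nota} applies, with $Y$ a Hadamard manifold. The group
$\pi_1(B)\cong\pi_1(M)$ has a finite index subgroup $\Gamma$ that is either
finitely generated nilpotent of Hirsch length $m$, or a higher rank lattice.
Let $H$ be the image of $\Gamma$ in $G$.

In the first case $H$ is finitely generated, torsion-free, and nilpotent, so by
Malcev's theorem~\cite[Chapter II]{Rag} it is the fundamental group of a closed
nilmanifold whose dimension is the Hirsch length of $H$. In the second case $H$
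is trivial or isomorphic to $\Gamma$, by the Normal Subgroup Theorem. Either way
Proposition~\ref{prop: groups} applies to $H$, and $H\cong\pi_1(L)$ for a closed
manifold $L$ covered by $\R^k$. Here $k\le m$, and $k=m$ if $\Gamma\to H$ is
injective.

By Proposition~\ref{prop: standard}, $V$ has infinite volume and is standard.
Its base $X$ is homotopy equivalent to $L$, so homology with $\Z_2$ coefficients
shows that $X$ is closed of dimension $n-1$ exactly when $k=n-1$.
Theorem~\ref{thm: top} now says:
\begin{itemize}
\item[(i)] if $k=n-1$, then $B$ is incompressible;
\item[(ii)] if $k\neq n-1$, then $W$ is compact and $\pi_1(\wt B)$ is free.
\end{itemize}

(1a) A small collar of $\partial W$ finitely covers a small collar of $B$, so it
meets $V$ in a set of finite volume. As $V$ has infinite volume, $W$ is
noncompact, and we are in case (i).

(1b) If $\pi_1(B)\to G$ is injective, then $k=m=n-1$ and we are in case (i).
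If not, then $m>0$, and $G$ is trivial by hypothesis. So $k=0\neq n-1$, and by
(ii) the group $\pi_1(M)\cong\pi_1(\wt B)$ is free. The closed aspherical
manifold $M$ is then a circle, and $n=2$. By Remark~\ref{rmk: compact}, $N=W$ is
a compact contractible surface, that is, a disk.

(2) Here $k\le m\le n-3$, so we are in case (ii). A homotopy equivalence between
the compact manifolds $W$ and $L$ lifts to a proper homotopy equivalence
$\wt W\to\R^k$. By~\eqref{eq: duality},
\[
\wt H_i(\wt B)\cong H_c^{n-1-i}(\R^k)\cong\wt H_i(S^{n-k-1})
\qquad\text{for all } i.
\]
Since $n-k-1\ge 2$, the free group $\pi_1(\wt B)$ has trivial abelianization, so
it is trivial. Thus $B$ is $\pi_1$-incompressible, $k=m$, and $\wt B$ is the
universal cover of $B$. By the Hurewicz and Whitehead theorems
$\wt B\simeq S^{n-m-1}$. Finally, let $\wt M$ be the universal cover of $M$. The
quotient of $\wt B\times\wt M$ by the diagonal action of
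$\pi_1(B)\cong\pi_1(M)$ fibers over $B$ with contractible fiber $\wt M$, so it is
homotopy equivalent to $B$. It also fibers over $M$ with fiber
$\wt B\simeq S^{n-m-1}$.
\end{proof}

\end{document}
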